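\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newcommand{\A}{\mathrm{A}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\VA}{\mathrm{VA}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\vD}{\mathrm{vD}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\cl}{\mathfrak{cl}^f}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Sal}{\mathrm{Sal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The virtual Deligne complex beyond the locally reducible case}
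\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gavazzi and Martin conjectured that the virtual Deligne complex of a virtual Artin group is CAT(0) for the Moussong metric. They proved this when the irreducible spherical subgraphs of the defining graph have at most two vertices. We show that their conjecture implies the Charney--Davis conjecture for the classical Deligne complex, and that the two are equivalent when these subgraphs have at most three vertices. In that range the virtual Deligne complex is therefore CAT(0) whenever no subgraph has type $H_3$.

\noindent We also classify finite subgroups and construct cocompact classifying spaces for proper actions of minimal dimension, for a class containing these groups and all virtual braid groups. Finally, using the recent solution of the $K(\pi,1)$-conjecture, we show that every virtual Deligne complex is contractible, and we compute the virtual cohomological dimension of every virtual Artin group.
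\end{abstract}

\section{Introduction}

A \emph{Coxeter graph} $\Gamma$ is a finite simplicial graph on a set $S$ whose edges carry integer labels $m_{s,t}\geq 2$. A missing edge has label $\infty$. We write $\W[\Gamma]$ and $\A[\Gamma]$ for its Coxeter and Artin groups. The graph is \emph{spherical} if $\W[\Gamma]$ is finite, and \emph{irreducible} if it is not a join along edges labelled $2$. It is of \emph{FC type} if all its cliques are spherical. Subgraphs are always full, and $\cl(\Gamma)$ is the largest number of vertices of a spherical subgraph.

Bellingeri, Paris and Thiel \cite{BPT} extended the definition of the virtual braid groups to all Coxeter graphs. Their \emph{virtual Artin group} $\VA[\Gamma]$ is the quotient of the free product of $\A[\Gamma]=\langle\sigma_s\rangle$ and $\W[\Gamma]=\langle\tau_s\rangle$ by one relation $w\sigma_s=\sigma_r w$ for each ordered edge $(s,t)$. Here $w=\cdots\tau_s\tau_t$ is alternating of length $m_{s,t}-1$, and $r$ is $s$ or $t$ according as $m_{s,t}$ is even or odd.

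Gavazzi and Martin \cite{GM} introduced the \emph{virtual Deligne complex} $\vD_\Gamma$, modelled on the Deligne complex $\D_\Gamma$ of Charney and Davis \cite{CD}. Both complexes will carry the Moussong metric. Three conjectures are made in \cite{GM}.

\begin{conj}\label{c1} The complex $\vD_\Gamma$ is CAT(0).\end{conj}
\begin{conj}\label{c2} Every finite subgroup of $\VA[\Gamma]$ is conjugate into $\W[\Gamma]$.\end{conj}
\begin{conj}\label{c3} The group $\VA[\Gamma]$ has a cocompact classifying space for proper actions of dimension $\cl(\Gamma)$.\end{conj}

All three are proved in \cite{GM} for \emph{locally reducible} graphs, those whose irreducible spherical subgraphs have at most two vertices. G\'alvez Mateos and Paris \cite{GaP} showed independently that a different, cubical metric on $\vD_\Gamma$ is CAT(0) exactly in FC type.

Conjecture~\ref{c1} is the analogue of the \emph{Charney--Davis conjecture}, which says that $\D_\Gamma$ is always CAT(0). The latter is known when each irreducible spherical subgraph has at most two vertices \cite{CD,Ch00}, or has type $A_3$ \cite{Ch04} or $B_3$ \cite{GH}. To our knowledge it is open in every other case, including $H_3$ and the braid groups on five or more strands; see \cite{HP,HH}. Our main result compares the two conjectures.

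\begin{thmA}\label{A}
Let $\Gamma$ be a Coxeter graph.
\begin{enumerate}
\item If $\vD_\Gamma$ is CAT(0), then so is $\D_\Gamma$.
\item If every irreducible spherical subgraph of $\Gamma$ has at most three vertices, the converse holds.
\end{enumerate}
\end{thmA}

\begin{corA}\label{B}
If every irreducible spherical subgraph of $\Gamma$ has at most two vertices or has type $A_3$ or $B_3$, then $\vD_\Gamma$ is CAT(0).
\end{corA}

This covers the virtual braid group on four strands, and every graph with $\cl(\Gamma)\leq 3$ and no subgraph of type $H_3$. We do not prove Conjecture~\ref{c1} in full, and we do not know whether part (2) holds without its hypothesis. By part (1), any further case of Conjecture~\ref{c1} would be a new case of the Charney--Davis conjecture.

The homotopical content of Conjecture~\ref{c1} does hold in general. The next theorem, and no other result here, relies on the solution of the $K(\pi,1)$-conjecture in the preprint \cite{OAI}.

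\begin{thmA}\label{C}
For every Coxeter graph $\Gamma$, the complex $\vD_\Gamma$ is contractible. The group $\VA[\Gamma]$ is virtually torsion-free and of type VF, and $\mathrm{vcd}(\VA[\Gamma])=\cl(\Gamma)$. Its subgroups of prime power order are conjugate into $\W[\Gamma]$.
\end{thmA}

This dimension was known for spherical graphs \cite{BPT} and for locally reducible graphs \cite{GM}. Our last result includes the virtual braid groups, for which Conjecture~\ref{c2} is left open in \cite{GM}.

\begin{thmA}\label{D}
Conjectures~\ref{c2} and~\ref{c3} hold for $\Gamma$ in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is as in Corollary~\ref{B};
\item $\Gamma$ is of FC type and its irreducible spherical subgraphs have type $A_n$, $B_n$ or $I_2(m)$.
\end{enumerate}
If the Charney--Davis conjecture holds for all graphs, then so do Conjectures~\ref{c2} and~\ref{c3}.
\end{thmA}

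\noindent\textbf{Strategy and structure of the article.} Section~\ref{s2} collects known results. In Section~\ref{s3} we describe the cone on a link of $\vD_\Gamma$ as a union of copies of a Euclidean space, glued along reflection hyperplanes. Translating the hyperplanes away from the origin reduces its curvature, in every rank, to that of the \emph{signed Deligne complex}, which involves only a classical Artin group. One step removes missing edges by amalgamation, as is done for other properties in \cite{GoP,BPT}.

In Section~\ref{s4} we show that, in rank at most three, the signed complex is CAT(1) as soon as the classical one is. The study of a shortest closed geodesic by developing it onto a sphere follows the approach of \cite{Bow,Ch04,GH}. We do not use the virtual Appel--Schupp theorem of \cite{GM}, so we also obtain a new proof of the locally reducible case. Section~\ref{s5} builds a cocompact $\VA[\Gamma]$-complex and proves Theorem~\ref{C}. Section~\ref{s6} studies its fixed-point sets and proves Theorem~\ref{D}.

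\section{Preliminaries on virtual Artin groups and Deligne complexes}\label{s2}

\subsection{Roots and the semidirect decomposition}

Put $W=\W[\Gamma]$. Let $V$ be its canonical representation, with simple roots $\Pi=\{\alpha_s\}$, form $\ip{\alpha_s}{\alpha_t}=-\cos(\pi/m_{s,t})$ and root system $\Phi=W\Pi$. The reflection in a root $\beta$ is $r_\beta$. For $X\subseteq S$, let $\Phi_X$ be the root system of the standard parabolic subgroup $W_X$.

The possibly infinite Coxeter graph $\hG$ has vertex set $\Phi$. Two roots $\beta,\gamma$ are joined, with label $\hm_{\beta,\gamma}=m_{s,t}$, when $(\beta,\gamma)=(w\alpha_s,w\alpha_t)$ for some $w\in W$ and some edge $\{s,t\}$. In that case $\ip\beta\gamma=-\cos(\pi/\hm_{\beta,\gamma})$, and the plane spanned by $\beta,\gamma$ contains exactly $2\hm_{\beta,\gamma}$ roots.

\begin{thm}[{\cite[Theorem 2.3]{BPT}}]
We have $\VA[\Gamma]=K\rtimes W$, where $K=\A[\hG]$. The standard generators $\delta_\beta$ of $K$ satisfy $\delta_{\alpha_s}=\sigma_s$ and $w\delta_\beta w^{-1}=\delta_{w\beta}$.
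\end{thm}

For $Y\subseteq\Phi$, let $K_Y=\langle\delta_\beta:\beta\in Y\rangle$. This group is $\A[\hG_Y]$ by \cite{vdL}; in particular $K_\Pi=\A[\Gamma]$. We call $Y$ spherical, or a clique, if $\hG_Y$ is. The subgroup $\VA_X=\langle\sigma_s,\tau_s:s\in X\rangle$ equals $K_{\Phi_X}\rtimes W_X$, and it is isomorphic to $\VA[\Gamma_X]$ by \cite[Theorem 1.1]{GGP}.

\begin{lem}\label{types}
Suppose that the irreducible spherical subgraphs of $\Gamma$ have at most three vertices. Then the same holds for $\hG$. Moreover, $\hG$ has a subgraph of type $H_3$ only if $\Gamma$ does.
\end{lem}

\begin{proof}
Let $Y$ be irreducible and spherical. Its Gram matrix is positive definite, so $Y$ is linearly independent. The group $R_Y=\langle r_\beta:\beta\in Y\rangle$ is a quotient of $\W[\hG_Y]$, hence finite, hence conjugate into a finite standard parabolic subgroup \cite{Dav}. By irreducibility, $Y\subseteq w\Phi_X$ with $\Gamma_X$ irreducible and spherical. Thus $|Y|\leq|X|\leq3$. If $Y$ has type $H_3$, then $|X|=3$ and $W_X$ has an element of order $5$, so $X$ has type $H_3$.
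\end{proof}

\subsection{The link condition}

The complexes $\D_\Gamma$ and $\vD_\Gamma$ realise the posets of cosets of the subgroups $\A_X$ and $\VA_X$ respectively, where $X$ is spherical. We need only one fact about the Moussong metric.

For $\Gamma$ spherical, let $C=\{x\in V:\ip{\alpha_s}{x}\geq0\text{ for all }s\}$. For $G=\A[\Gamma]$ or $\VA[\Gamma]$, let $\Cone(G)$ be the quotient of $G\times C$ in which $(g,x)\sim(h,x)$ when $g^{-1}h\in G_X$ for $X=\{s:\ip{\alpha_s}x=0\}$. It carries the induced length metric.

\begin{prop}[\cite{CD,Ch00}, {\cite[Section 4.3]{GM}}]\label{link}
For any Coxeter graph $\Gamma$, the complex $\D_\Gamma$ is CAT(0) if and only if $\Cone(\A[\Gamma_X])$ is CAT(0) for every spherical $X$. The same holds for $\vD_\Gamma$ and the spaces $\Cone(\VA[\Gamma_X])$.
\end{prop}

Indeed, both complexes are simply connected, and the link of a vertex of type $X$ is the join of a CAT(1) complex with the link of the apex of the corresponding cone.

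\begin{thm}[\cite{CD,Ch04,GH}]\label{known}
The space $\Cone(\A[\Gamma])$ is CAT(0) if $\Gamma$ is spherical with at most two vertices, or has type $A_3$ or $B_3$.
\end{thm}

\subsection{Retractions onto standard parabolic subgroups}

The following map originates in \cite{GoP,ChP}. Let $Y'\subseteq Y\subseteq\Phi$ be finite, and denote the generators of $\W[\hG_Y]$ by $s_\beta$. For $a\in K_Y$, let $u(a)$ be the shortest element of the coset $\W[\hG_{Y'}]\,\bar a$, where $\bar a$ is the image of $a$ in $\W[\hG_Y]$.

\begin{prop}[{\cite[Proposition 2.3]{BP}}]\label{BP}
There is a map of sets $\pi\colon K_Y\to K_{Y'}$, equal to the identity on $K_{Y'}$, with the following property for $a\in K_Y$ and $\beta\in Y$.
\begin{enumerate}
\item If $u(a)s_\beta u(a)^{-1}=s_\gamma$ with $\gamma\in Y'$, then $\pi(a\delta_\beta)=\pi(a)\delta_\gamma$ and $u(a\delta_\beta)=u(a)$.
\item Otherwise, $\pi(a\delta_\beta)=\pi(a)$ and $u(a\delta_\beta)=u(a)s_\beta$.
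\end{enumerate}
\end{prop}

The assertions about $u$ are Deodhar's lemma on shortest coset representatives.

\section{Reduction to classical Artin groups}\label{s3}

In this section $\Gamma$ is spherical, so $V$ is Euclidean and $\Phi$ is finite.

\subsection{Gluing along mirrors}

\begin{defn}
For $c\geq0$ and $\beta\in\Phi$, the \emph{mirror} $H^c_\beta$ is the hyperplane $\{x:\ip\beta x=c\}$. For $Y\subseteq\Phi$, let $E^c_Y$ be the quotient of $K_Y\times V$ by the equivalence relation generated by
\[
(a,x)\sim(a\delta_\beta,x)\qquad\text{for }\beta\in Y\text{ and }x\in H^c_\beta,
\]
with the induced length metric. The images of the sets $\{a\}\times V$ are the \emph{sheets}. We omit $c$ when $c=0$.
\end{defn}

The space $E_Y$ is the Euclidean cone over a piecewise spherical complex with finitely many shapes, so it is complete and geodesic. A map out of $E^c_Y$ is $1$-Lipschitz if it is so on every sheet.

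\begin{defn}
The \emph{signed Deligne cone} of $\Gamma$ is $\Omega(\Gamma)=E_\Pi$. The link $O(\Gamma)$ of its apex is the \emph{signed Deligne complex}.
\end{defn}

Thus $\Omega(\Gamma)$ is defined like $\Cone(\A[\Gamma])$, with all of $V$ in place of $C$. It is the metric product of the signed cones of the irreducible factors of $\Gamma$. If $Y$ is spherical, then $E_Y=\Omega(\hG_Y)\times Y^\perp$.

\begin{lem}\label{ident}
The space $\Cone(\VA[\Gamma])$ is isometric to $E_\Phi$.
\end{lem}

\begin{proof}
Send $[kw,x]$ to $[k,wx]$, for $k\in K$, $w\in W$ and $x\in C$. Let $X=\{s:\ip{\alpha_s}x=0\}$. We have $kw\VA_X=k'w'\VA_X$ exactly when $wW_X=w'W_X$ and $k^{-1}k'\in K_{w\Phi_X}$. The first condition says that $wx=w'x$, and $w\Phi_X$ is the set of roots orthogonal to $wx$. So the map is a bijection, and it is isometric on each cell.
\end{proof}

\subsection{Two retractions}

\begin{lem}\label{retr}
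For $Y'\subseteq Y$, the natural map $E_{Y'}\to E_Y$ has a $1$-Lipschitz left inverse. In particular, it is an isometric embedding.
\end{lem}

\begin{proof}
The assignment $s_\beta\mapsto r_\beta$ defines a homomorphism $\W[\hG_Y]\to W$. Let $w(a)$ be the image of $u(a)$, and send $[a,x]$ to $[\pi(a),w(a)x]$.

To see that this is well defined, let $x\in H_\beta$ and compare the images of $(a,x)$ and $(a\delta_\beta,x)$. In case (1) of Proposition~\ref{BP}, we have $w(a)r_\beta w(a)^{-1}=r_\gamma$, so $w(a)x\in H_\gamma$ and the images agree. In case (2) they agree because $r_\beta x=x$. The map is isometric on every sheet, and it is the identity on $E_{Y'}$.
\end{proof}

Let $P\colon V\to C$ be the nearest-point projection, and put $n(x)=P(x)-x$.

\begin{lem}\label{proj}
If $x\in H_{\alpha_s}$, then $P(x)$ and $n(x)$ are orthogonal to $\alpha_s$. Consequently $[a,x]\mapsto[a,P(x)]$ is a $1$-Lipschitz retraction $\Omega(\Gamma)\to\Cone(\A[\Gamma])$.
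\end{lem}

\begin{proof}
We have $n(x)=\sum_t\lambda_t\alpha_t$ with $\lambda_t\geq0$ and $\lambda_t\ip{\alpha_t}{P(x)}=0$. For $x\in H_{\alpha_s}$ we get $\ip{\alpha_s}{n(x)}=\ip{\alpha_s}{P(x)}\geq0$. If $\lambda_s>0$, the right side vanishes. If $\lambda_s=0$, the left side is at most $0$, since distinct simple roots have non-positive inner product.
\end{proof}

\subsection{Moving the mirrors}

\begin{thm}\label{red}
The space $\Cone(\VA[\Gamma])$ is CAT(0) if and only if $\Omega(\hG_Y)$ is CAT(0) for every spherical $Y\subseteq\Phi$. If so, then $\Cone(\A[\Gamma])$ is CAT(0).
\end{thm}

\begin{proof}
A $1$-Lipschitz retract of a CAT(0) space is CAT(0). Lemmas~\ref{ident}, \ref{retr} and~\ref{proj} therefore give the direct implication and the last assertion. Assume now that $E_Y$ is CAT(0) for every spherical $Y$.

\medskip\noindent\textbf{Claim 1.} If $Y\subseteq\Phi$ lies in an open linear half-space, then $E_Y$ is CAT(0).

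\smallskip
Suppose first that $Y$ is a clique. Vectors in an open half-space with pairwise non-positive inner products are linearly independent. So the Gram matrix of $Y$ is positive definite, and $Y$ is spherical.

Otherwise, choose $\beta,\gamma\in Y$ with $\hm_{\beta,\gamma}=\infty$. Then $K_Y$ is the amalgam of $K_{Y\setminus\beta}$ and $K_{Y\setminus\gamma}$ over $K_{Y\setminus\{\beta,\gamma\}}$. Each generating identification of $E_Y$ takes place in a translate of $E_{Y\setminus\beta}$ or of $E_{Y\setminus\gamma}$. Hence $E_Y$ is obtained by gluing copies of these two spaces along copies of $E_{Y\setminus\{\beta,\gamma\}}$, in the pattern of the Bass--Serre tree. The vertex spaces are CAT(0) by induction on $|Y|$. The edge spaces are complete, and are convex in the vertex spaces by Lemma~\ref{retr}. The gluing theorem \cite[II.11.3]{BH}, applied along finite subtrees, proves the claim.

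\medskip\noindent\textbf{Claim 2.} For $c>0$, the space $E^c_\Phi$ is CAT(0).

\smallskip
For $x\in V$, let $Y_x=\{\beta:\ip\beta x=c\}$. The preimage of a small ball about $x$ is a disjoint union of balls, each isometric to a ball about the apex of $E_{Y_x}$. It follows that $E^c_\Phi$ is complete. Since $Y_x$ lies in an open half-space, Claim~1 shows that $E^c_\Phi$ is locally CAT(0).

The space $E^c_\Phi$ is the development of a simple complex of groups on $V$, stratified by the faces of the arrangement $\{H^c_\beta\}$, with local groups $K_{Y_x}$. The direct limit of these groups is $K$. Indeed, each mirror is connected, and $H^c_\beta$ meets $H^c_\gamma$ whenever $\hm_{\beta,\gamma}<\infty$. So $E^c_\Phi$ is simply connected \cite[II.12.20]{BH}, and the Cartan--Hadamard theorem applies.

\medskip\noindent\textbf{Claim 3.} Let $d_c$ be the pseudometric induced on $K\times V$ by $E^c_\Phi$. Then $d_c\to d_0$ pointwise as $c\to0$.

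\smallskip
The number $d_c((a,x),(b,y))$ is the infimum of the lengths of broken lines $x,x_1,\dots,x_k,y$ with $x_i\in H^c_{\beta_i}$ and $a^{-1}b=\delta_{\beta_1}^{\pm1}\cdots\delta_{\beta_k}^{\pm1}$. Replacing $x_i$ by $x_i+c\beta_i$ in a broken line for $d_0$ shows that $\limsup d_c\leq d_0$.

For the other inequality, let $\rho$ satisfy $\ip{\alpha_s}\rho=1$ for all $s$. Then $|\ip\beta{w\rho}|\geq1$ for all $\beta\in\Phi$ and $w\in W$, because the coefficients of a positive root sum to at least $1$. Let $Q$ be the convex hull of $cW\rho$, let $q(x)$ be the point of $Q$ nearest to $x$, and put $f(x)=x-q(x)$. The map $f$ is $1$-Lipschitz and moves points by at most $c|\rho|$.

The point $q(x)$ maximises $\ip{f(x)}{\cdot}$ on $Q$. Suppose that $\ip\beta{f(x)}>0$. Every maximising vertex $v$ of $Q$ has $\ip\beta v\geq c$, since otherwise $r_\beta v$ would give a larger value. Hence $\ip\beta{q(x)}\geq c$ and $\ip\beta x>c$. In the same way, $\ip\beta{f(x)}<0$ implies $\ip\beta x<-c$. Thus $f(H^c_\beta)\subseteq H^0_\beta$. So $f$ induces a $1$-Lipschitz map $E^c_\Phi\to E^0_\Phi$, and $d_0\leq d_c+2c|\rho|$. This proves the claim.

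\medskip
By Claims 2 and 3, the complete geodesic space $E_\Phi$ is a $4$-point limit of CAT(0) spaces. It is therefore CAT(0) \cite[II.3.9]{BH}.
\end{proof}

\section{The signed Deligne complex in rank at most three}\label{s4}

For $\Gamma$ spherical, put $O=O(\Gamma)$, and let $L\subseteq O$ be the link of the apex of $\Cone(\A[\Gamma])$. A Euclidean cone is CAT(0) exactly when its link is CAT(1). Our goal is the following.

\begin{thm}\label{signed}
Let $\Gamma$ be spherical with at most three vertices. If $L$ is CAT(1), then so is $O$.
\end{thm}

Write $H_i=H_{\alpha_i}$. Let $\omega_i$ be the unit vector of $C$ orthogonal to all $\alpha_j$ with $j\neq i$. The mirrors $H_i$ cut the unit sphere into simplices with vertices $\pm\omega_i$, and this triangulates $O$. We say that the vertex $[a,\pm\omega_i]$ has \emph{type} $i$ and \emph{sign} $\pm$. Its link is $O(\Gamma_{S\setminus i})$, for either sign. The positive vertices span $L$, and $x\mapsto-x$ induces an isometry of $O$ exchanging the signs.

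\subsection{Rank at most two}

In rank one, $O$ is discrete. In rank two, with label $m$, it is a bipartite simplicial graph. An edge has length $\pi/m$ if its ends have the same sign, and $\pi-\pi/m$ otherwise. An embedded cycle whose vertices all have the same sign lies in a copy of $L$, so it has length at least $2\pi$ by Theorem~\ref{known}. Any other embedded cycle has at least four edges, of which at least two change sign. Its length is at least $2(\pi-\pi/m)+2\pi/m=2\pi$.

So $O$ is CAT(1) in rank at most two. Taking products, the same holds for reducible graphs of rank three.

\subsection{Free segments}

Until the end of Subsection~\ref{circ}, $\Gamma$ is irreducible on $S=\{1,2,3\}$, with $m_{1,3}=2$. Then $3\leq m_{1,2},m_{2,3}\leq5$, and $\ip{\omega_i}{\omega_j}>0$ for all $i,j$. By the previous subsection, $O$ is locally CAT(1). We write $s_j$ for the simple reflections.

The vertices of types $1$ and $3$ are called \emph{singular}. A unit speed local geodesic in $O$ is \emph{free} if its interior contains no singular vertex.

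Let $T$ be the discrete set $\mathbb Z\times\{\pm\}$. Near a point lying over exactly one mirror, $O$ is modelled on the join $\mathbb S^1*T$. Near a vertex of type $2$, it is modelled on $\mathbb S^0*T*T$. A local geodesic through such a point stays locally in a round sphere obtained by keeping two points of each copy of $T$. This gives the following description of a free segment and of its projection $x(t)$ to $\mathbb S^2$.

\begin{quote}
The segment changes sheet finitely many times. At each \emph{switch}, $x(t)$ meets some $H_j$ transversally, and the segment passes from a sheet $a$ to a sheet $a\sigma_j^k$ with $k\neq0$. The velocity $x'$ is then either unchanged or reflected by $s_j$. Between switches, $x(t)$ follows a great circle. Two switches are simultaneous only at a vertex of type $2$, where they involve the orthogonal mirrors $H_1$ and $H_3$.
\end{quote}

Undoing the reflections, we find a piecewise constant $w(t)\in W$ such that $w(t)x(t)$ follows a single great circle. We call this path the \emph{development} of the segment.

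We shall use Sturm's comparison in the following form.

\begin{quote}
(S) Let $f\geq0$ be a non-zero Lipschitz function on $[t_0,t_1]$ that vanishes at both ends and satisfies $f''+f\geq0$ as a distribution. Then $t_1-t_0\geq\pi$, with equality only if $f''+f=0$.
\end{quote}

This follows by integrating against $\sin\big(\pi(t-t_0)/(t_1-t_0)\big)$.

\begin{lem}\label{stay}
A free segment of length at most $\pi$ with both ends in $L$ is contained in $L$.
\end{lem}

\begin{proof}
The distance from $x$ to $C$ is the maximum of $-\ip\nu x$ over the non-negative combinations $\nu$ of simple roots with $|\nu|\leq1$. Outside $C$, the unique maximiser is $\nu(x)=n(x)/|n(x)|$, and the distance is $C^1$ with gradient $-\nu(x)$.

Let $g(t)$ be the distance from $x(t)$ to $C$. Between switches, $g$ is a supremum of solutions of $y''+y=0$, so $g''+g\geq0$. Where $g>0$, a reflection in $H_j$ does not change $g'$, because $\nu\perp\alpha_j$ on $H_j$ by Lemma~\ref{proj}.

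Suppose that the segment leaves $L$, and apply (S) to a maximal interval on which $g>0$. We find that the segment is parametrised by $[0,\pi]$, and that $g>0$ and $g''+g=0$ on $(0,\pi)$.

Let $t_0\in(0,\pi)$ be a time without a switch. Near $t_0$, the function $-\ip{\nu(x(t_0))}{x(t)}$ solves $y''+y=0$, lies below $g$, and equals $g$ at $t_0$. So it equals $g$ near $t_0$. By uniqueness of the maximiser and continuity, $\nu(x(t))$ is a constant $\nu_0$ on $(0,\pi)$.

Choose $j$ with $\ip{\alpha_j}{\nu_0}\neq0$. By Lemma~\ref{proj}, $x(t)$ avoids $H_j$ on $(0,\pi)$. The other simple reflections fix $\omega_j$, so $\ip{\omega_j}{x(t)}$ solves $y''+y=0$ on $[0,\pi]$. Its values at $0$ and $\pi$ are then opposite. This is impossible, since $\omega_j$ is positive on $C\setminus\{0\}$.
\end{proof}

\begin{lem}\label{generic}
Every closed local geodesic in $O$ of length at most $\pi$ contains a singular vertex.
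\end{lem}

\begin{proof}
Suppose that one does not. A free geodesic running along a mirror follows it until it reaches a singular vertex. So we may start our loop at a point lying over no mirror. Let its switches be given by $\sigma_{j_1}^{k_1},\dots,\sigma_{j_r}^{k_r}$, at times $0<t_1\leq\dots\leq t_r<\pi$. The loop is closed and is not a great circle, so
\begin{equation}\label{rel}
r\geq1\qquad\text{and}\qquad\sigma_{j_1}^{k_1}\cdots\sigma_{j_r}^{k_r}=1.
\end{equation}

\noindent\textbf{Claim.} The word $s_{j_1}\cdots s_{j_r}$ is reduced.

\smallskip
Otherwise, the exchange condition gives $p<q$ such that the roots $\beta_i=s_{j_i}\cdots s_{j_{p+1}}\alpha_{j_p}$, for $p\leq i<q$, are positive and $\beta_{q-1}=\alpha_{j_q}$. Here $t_p<t_q$, since simultaneous switches involve different mirrors. Write $\beta_i=\sum_l c_l\alpha_l$, and put
\[
f(t)=\sum_l c_l\,|\ip{\alpha_l}{x(t)}|\qquad\text{for }t\in[t_i,t_{i+1}].
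\]
At a switch in $H_j$ only the coefficient $c_j$ changes. So $f$ is continuous on $[t_p,t_q]$. It vanishes at both ends, and it is not identically zero by transversality. Between switches, $f''+f\geq0$.

At a switch in $H_j$, the old and new coefficients satisfy
\[
c_j+c_j'=\sum_{l\neq j}2|\ip{\alpha_l}{\alpha_j}|\,c_l.
\]
Put $v=|\ip{\alpha_j}{x'}|$. The derivative of the $j$-th term of $f$ jumps up by $(c_j+c_j')v$. A reflection of $x'$ by $s_j$ changes the derivative of the $l$-th term by at most $2|\ip{\alpha_l}{\alpha_j}|c_lv$. So $f'$ does not jump down. Simultaneous switches can be treated separately, as their roots are orthogonal. Now (S) gives $t_q-t_p\geq\pi$, a contradiction. This proves the claim.

\smallskip
Map $\A[\Gamma]$ to the Iwahori--Hecke algebra over $\mathbb Q(z)$, in which $(T_s-z)(T_s+1)=0$. There $T_s^k=a_kT_s+b_k$ with $a_k=(z^k-(-1)^k)/(z+1)$, which is non-zero for $k\neq0$. By the claim, the image of the product in \eqref{rel} has coefficient $a_{k_1}\cdots a_{k_r}\neq0$ on $T_w$, where $w=s_{j_1}\cdots s_{j_r}\neq1$. This contradicts \eqref{rel}.
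\end{proof}

Let $\theta<\pi/2$ be the angle between $\omega_1$ and $\omega_3$.

\begin{lem}\label{lengths}
Consider a free segment of length $\lambda\in(0,\pi]$ between two singular vertices.
\begin{enumerate}
\item If they have the same sign, then $\lambda\geq\theta$.
\item If they have opposite signs and the same type, then $\lambda=\pi$.
\item If they have opposite signs and different types, then the segment is an edge and $\lambda=\pi-\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the ends lie over $\varepsilon\omega_i$ and $\varepsilon'\omega_j$. Developing gives $\cos\lambda=\varepsilon\varepsilon'\ip{\omega_i}{w\omega_j}$ for some $w\in W$. Recall that $\ip{\omega_i}{w\omega_j}\leq\ip{\omega_i}{\omega_j}$, and that $s_i\omega_i$ is a point of $W\omega_i\setminus\{\omega_i\}$ nearest to $\omega_i$.

(1) The case $i\neq j$ follows at once. If $i=j$, let $l=4-i$. The triangle with vertices $\omega_i,s_i\omega_i,\omega_l$ is isosceles, with legs of length $\theta$. Its apex angle $2\pi/m_{i,2}$ exceeds its base angle $\pi/m_{l,2}$. So its base is longer than $\theta$.

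(2) The projection joins antipodal points, so $\lambda\geq\pi$.

(3) The development gives $\lambda\leq\pi-\theta$. On the other hand, the projection joins two points at distance $\pi-\theta$. So it is the shortest arc between them, which is an edge of the triangulated sphere. This arc crosses no mirror transversally, so there is no switch.
\end{proof}

\subsection{Shortest circles}\label{circ}

\begin{proof}[Proof of Theorem~\ref{signed}]
Suppose that $L$ is CAT(1) and $O$ is not. Since $O$ is locally CAT(1) and has finitely many shapes, it contains an isometrically embedded circle $\gamma$ whose length $\ell<2\pi$ is twice the injectivity radius. Moreover, all geodesic triangles of perimeter less than $\ell$ satisfy the CAT(1) inequality. See the proofs of \cite[II.4.16 and II.5.4]{BH}.

\medskip\noindent\textbf{Claim 1.} Every loop uniformly close enough to $\gamma$ has length at least $\ell$.

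\smallskip
Let $\gamma'$ be $\epsilon$-close to $\gamma$ and of length less than $\ell$. Put $y_i=\gamma'(i\ell/4)$, and let $y$ be a midpoint of $y_0$ and $y_2$. The triangles $y_0y_1y_2$ and $y_0y_3y_2$ have perimeter less than $\ell$. Their sides are within $2\epsilon$ of $\ell/4$, $\ell/4$ and $\ell/2$. As $\ell/2<\pi$, their comparison triangles degenerate when $\epsilon\to0$. So $d(y_1,y)$ and $d(y_3,y)$ tend to $0$. This contradicts $d(y_1,y_3)\geq\ell/2-2\epsilon$.

\medskip\noindent\textbf{Claim 2.} The circle $\gamma$ has no free subsegment of length greater than $\pi$.

\smallskip
The development of such a subsegment can be shortened by an arbitrarily $C^1$-small perturbation fixing its ends. The transversal crossings at which the switches occur persist under this perturbation. Simultaneous switches may separate, but their order is irrelevant, since $\sigma_1,\sigma_3$ commute and so do $s_1,s_3$. Performing the same switches along the perturbed arc gives a shorter nearby path in $O$ with the same ends. This contradicts Claim~1.

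\medskip
By Claim~2 and Lemma~\ref{generic}, $\gamma$ contains singular vertices, and they cut it into free segments of length at most $\pi$. Suppose that they all have the same sign, say positive. By Lemma~\ref{stay}, $\gamma$ is then a closed local geodesic of $L$ of length less than $2\pi$. This is impossible.

So both signs occur. A segment that changes sign has length at least $\pi-\theta>\pi/2$ by Lemma~\ref{lengths}. The number of such segments is even, so there are exactly two.

Suppose that one of them has length $\pi$. The other then has length $\pi-\theta$, and what remains of $\gamma$ is shorter than $\theta$. So there is no further segment, and the two segments have the same ends. By Lemma~\ref{lengths}, these ends have both equal and different types, which is absurd.

Hence both segments are edges of length $\pi-\theta$. The rest of $\gamma$ is shorter than $2\theta$, so it consists of at most one free segment. After exchanging signs if necessary, $\gamma$ has exactly one negative singular vertex $b^-=[h,-\omega_j]$. Its neighbours $a,a'$ on $\gamma$ are positive. They are equal, or joined by a free segment of length less than $2\theta$. By Lemma~\ref{stay},
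\[
d_L(a,a')<2\theta.
\]

Let $b=[h,\omega_j]$. It is joined to $a$ and to $a'$ by edges of $L$ of length $\theta$. The links of $b$ and $b^-$ in $O$ are both identified with $O(\Gamma_{S\setminus j})$. This identification matches the directions towards $a$, and likewise those towards $a'$. As $\gamma$ is geodesic at $b^-$, these two directions are at distance at least $\pi$. They are at least as far apart in the subgraph formed by the link of $b$ in $L$. So $a,b,a'$ is a local geodesic of $L$, of length $2\theta<\pi$. Since $L$ is CAT(1), we get $d_L(a,a')=2\theta$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{A} and Corollary~\ref{B}]
Part (1) follows from Proposition~\ref{link} and the last assertion of Theorem~\ref{red}.

For part (2), assume that $\D_\Gamma$ is CAT(0). Let $X\subseteq S$ be spherical, and let $\Lambda$ be an irreducible spherical subgraph of $\widehat{\Gamma_X}$. By Lemma~\ref{types}, $\Lambda$ has at most three vertices, and it has type $H_3$ only if $\Gamma$ contains $H_3$. So $\Cone(\A[\Lambda])$ is CAT(0): by Proposition~\ref{link} in type $H_3$, and by Theorem~\ref{known} otherwise. Theorem~\ref{signed} shows that $\Omega(\Lambda)$ is CAT(0). Taking products and applying Theorem~\ref{red}, we find that $\Cone(\VA[\Gamma_X])$ is CAT(0). We conclude by Proposition~\ref{link}.

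Under the hypothesis of Corollary~\ref{B}, $\D_\Gamma$ is CAT(0) by Proposition~\ref{link} and Theorem~\ref{known}, so part (2) applies.
\end{proof}

\section{A cocompact model}\label{s5}

From now on $\Gamma$ is arbitrary. We identify a poset with its realisation, and a contractible poset is non-empty. We use Quillen's fibre lemma \cite{Qui}: a poset map is a homotopy equivalence if the preimages of all principal lower sets are contractible, or if those of all principal upper sets are.

For a Coxeter graph $\Lambda$, let $\Sal(\Lambda)$ be the poset of cells of the universal cover of its Salvetti complex. Its elements are the pairs $(a,Y)$ with $a\in\A[\Lambda]$ and $Y$ spherical. We have $(a,Y)\leq(b,Y')$ when $Y\subseteq Y'$ and $a=bu^+$, where $u\in\W[\Lambda_{Y'}]$ is shortest in $u\W[\Lambda_Y]$ and $u^+$ is its positive lift. The group $\A[\Lambda]\rtimes\Aut(\Lambda)$ acts by
\[
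kg\cdot(a,Y)=(k\,g(a),g(Y)).
\]
In particular, $\VA[\Gamma]$ acts on $\Sal(\hG)$.

\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{Kpi}
For every finite Coxeter graph $\Lambda$, the poset $\Sal(\Lambda)$ is contractible.
\end{thm}

The same then holds for $\hG$, by taking a directed union.

Let $\Sigma$ be the Davis complex of $W$, that is, the poset of cosets $F=wW_X$ with $X$ spherical. Put $\Phi(F)=w\Phi_X$. This is the set of roots whose reflections fix $F$.

\begin{defn}
Let $\cZ$ be the poset of pairs $(e,F)$ with $e=(a,Y)\in\Sal(\hG)$, $F\in\Sigma$ and $Y\subseteq\Phi(F)$. We set $(e,F)\leq(e',F')$ when $e\leq e'$ and $F\supseteq F'$. The group $\VA[\Gamma]$ acts diagonally, the action on $\Sigma$ being through $W$.
\end{defn}

\begin{prop}\label{Z}
The action on $\cZ$ is proper and cocompact, and $\dim\cZ\leq\cl(\Gamma)$. For every finite subgroup $H\leq\VA[\Gamma]$, the projection $\cZ^H\to\Sal(\hG)^H$ is a homotopy equivalence. If these sets are non-empty, then $H$ is conjugate into $W$.
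\end{prop}

\begin{proof}
The stabiliser of $(e,F)$ injects into the finite stabiliser of $F$ in $W$. Every orbit contains an element $((1,Y),W_X)$ with $Y\subseteq\Phi_X$, and there are finitely many of these. Each element has finitely many elements below it. So the action is proper and cocompact.

Spherical sets of roots are linearly independent, so $|Y|\leq|X|$. The function $|Y|-|X|$ therefore takes its values in $[-\cl(\Gamma),0]$. It increases strictly along chains, which bounds the dimension.

Let $G$ be the image of $H$ in $W$, and let $e=(a,Y)$ be fixed by $H$. The map $(e',F)\mapsto(e,F)$ deformation retracts the preimage of the upper set of $e$ onto the subposet of $\Sigma$ fixed by $G$ and $R_Y$. Since $G$ normalises the finite group $R_Y$, these two groups generate a finite group. Its fixed set is contractible because $\Sigma$ is CAT(0) \cite{Dav}. Quillen's lemma now applies.

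Finally, $a^{-1}Ha$ fixes $(1,Y)$, so it lies in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Theorem~\ref{Kpi} and Proposition~\ref{Z}, $\cZ$ is contractible. The map
\[
((a,Y),wW_X)\longmapsto aw\VA_X
\]
from $\cZ$ to $\vD_\Gamma$ reverses the order. Fix a coset $aw\VA_X$ and put $F=wW_X$. The map $(e',F')\mapsto(e',F)$ deformation retracts the preimage of the cosets contained in $aw\VA_X$ onto a copy of $\Sal(\hG_{\Phi(F)})$, which is contractible. So $\vD_\Gamma$ is contractible.

The group $K$ acts freely on the finite-dimensional contractible complex $\cZ$, so it is torsion-free. Hence the preimage in $\VA[\Gamma]$ of a torsion-free finite-index subgroup of $W$ is torsion-free. It acts freely and cocompactly on $\cZ$. This gives type VF and $\mathrm{vcd}\leq\cl(\Gamma)$. Equality holds because $\A[\Gamma]$ contains a free abelian subgroup of rank $\cl(\Gamma)$ \cite[Section 9]{GM}.

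By Smith theory \cite[VII.10]{Bro}, a finite $p$-group acting on a finite-dimensional contractible poset has a non-empty, $\mathbb F_p$-acyclic fixed set. The last assertion thus follows from Proposition~\ref{Z}.
\end{proof}

\section{Finite subgroups and classifying spaces for proper actions}\label{s6}

A proper complex is a classifying space for proper actions when the fixed sets of all finite subgroups are contractible.

\begin{defn}
A finite Coxeter graph $\Lambda$ has \emph{property (F)} if $\Sal(\Lambda)^H$ is contractible for every finite subgroup $H$ of $\A[\Lambda]\rtimes\Aut(\Lambda)$.
\end{defn}

If all irreducible factors of $\Lambda$ have (F), then so does $\Lambda$. Indeed, $\Sal(\Lambda)$ is then a product whose factors are permuted by $H$. The fixed set is the product, over a set of orbit representatives, of the fixed sets of the stabilisers.

\begin{lem}\label{Fimplies}
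If every finite subgraph of $\hG$ has (F), then Conjectures~\ref{c2} and~\ref{c3} hold for $\Gamma$.
\end{lem}

\begin{proof}
Let $H\leq\VA[\Gamma]$ be finite, with image $G$ in $W$. Then $H\leq K_Y\rtimes G$ for all sufficiently large finite $G$-invariant sets $Y\subseteq\Phi$. So $\Sal(\hG)^H$ is a directed union of contractible posets, hence contractible. Now apply Proposition~\ref{Z}. The dimension of $\cZ$ is exactly $\cl(\Gamma)$, because of the free abelian subgroup used above.
\end{proof}

\subsection{Spherical and some affine graphs}

Let $P\leq\Aut(\Lambda)$. The fixed group $\W[\Lambda]^P$ is a Coxeter group, generated by the longest elements of the spherical $P$-orbits \cite{Muh}. Let $\Lambda^P$ be its graph. Reduced words for $\Lambda^P$ expand to reduced words for $\Lambda$, and descents correspond. Positive lifts define a homomorphism $\varphi\colon\A[\Lambda^P]\to\A[\Lambda]^P$, which is injective when $\Lambda$ is spherical \cite{Cri,Mic}.

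The poset $\Sal(\Lambda)^P$ consists of the pairs $(a,Y)$ with $a$ and $Y$ invariant. By the compatibility of reduced words and descents, it is the induced poset
\begin{equation}\label{fold}
\Sal(\Lambda)^P=\A[\Lambda]^P\times_{\A[\Lambda^P]}\Sal(\Lambda^P).
\end{equation}

\begin{lem}\label{Fbase}
Spherical graphs and graphs of type $\widetilde A_n$ or $\widetilde C_n$ have (F).
\end{lem}

\begin{proof}
Let $\mathcal F$ consist of the empty graph, the irreducible spherical graphs, and the graphs of type $\widetilde A_n$ ($n\geq1$) or $\widetilde C_n$. It suffices to treat $\Lambda\in\mathcal F$. For these graphs $\Sal(\Lambda)$ is contractible \cite{Del,Oko}, so $\A[\Lambda]$ is torsion-free. Inspection of the diagrams shows that $\Aut(\Lambda)$ embeds in a finite dihedral group, and that $\Lambda^P\in\mathcal F$ when $P$ has prime order. If $\Lambda$ is affine, then $\Lambda^P$ is affine or empty.

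We argue by induction on $|H|$, for all $\Lambda\in\mathcal F$ at once. A non-trivial finite $H$ injects into $\Aut(\Lambda)$, so it has a normal subgroup $P$ of prime order $p$. By Smith theory, $\Sal(\Lambda)^P$ is non-empty and $\mathbb F_p$-acyclic. After a conjugation, $P$ fixes some $(1,Y)$, so $P\leq\Aut(\Lambda)$.

Since the fixed set is connected, \eqref{fold} shows that $\varphi$ is onto and that $\Sal(\Lambda)^P=\Sal(\Lambda^P)/N$, where $N=\ker\varphi$. Hence $H_1(N;\mathbb F_p)=0$.

We claim that $N$ is trivial. This was recalled above for $\Lambda$ spherical. In the affine case, $N$ lies in the kernel of $\A[\Lambda^P]\to\W[\Lambda^P]$. That kernel embeds in a pure braid group \cite{All}. Pure braid groups are iterated extensions of free groups, so each of their non-trivial subgroups surjects onto $\mathbb Z$. The claim follows.

Thus $\Sal(\Lambda)^P=\Sal(\Lambda^P)$. If $ag\in H$, with $a\in\A[\Lambda]$ and $g\in\Aut(\Lambda)$, then $g$ normalises $P$ and $a\in\A[\Lambda]^P$. So $H/P$ acts on $\Sal(\Lambda^P)$ through a subgroup of $\A[\Lambda^P]\rtimes\Aut(\Lambda^P)$. The induction hypothesis applies.
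\end{proof}

\subsection{Reduction to cliques}

\begin{lem}\label{Fglue}
A finite graph $\Lambda$ has (F) if $\D_\Lambda$ is CAT(0), or if all cliques of $\Lambda$ have (F).
\end{lem}

\begin{proof}
Let $\mathcal D$ be the poset of cosets $a\A_Y$, with $Y$ spherical in the first case and $Y$ a clique in the second. In both cases $\mathcal D$ has a complete CAT(0) metric invariant under $\A[\Lambda]\rtimes\Aut(\Lambda)$. In the second case this is the cubical metric of Godelle and Paris \cite{GoP}. So $\mathcal D^H$ is contractible for every finite $H$.

Map $\Sal(\Lambda)^H$ to $\mathcal D^H$ by $(a,Y)\mapsto a\A_Y$. The preimage of the lower set of $a\A_Y$ is isomorphic to the fixed set in $\Sal(\Lambda_Y)$ of a finite subgroup of $\A_Y\rtimes\Aut(\Lambda_Y)$. It is contractible by Lemma~\ref{Fbase} in the first case, and by hypothesis in the second. Quillen's lemma concludes.
\end{proof}

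\begin{proof}[Proof of Theorem~\ref{D}]
By Lemma~\ref{Fimplies}, it suffices to show that every finite subgraph $\Lambda$ of $\hG$ has (F).

In case (1), $\D_\Lambda$ is CAT(0) by Lemma~\ref{types}, Proposition~\ref{link} and Theorem~\ref{known}. So Lemma~\ref{Fglue} applies. It also applies for every $\Gamma$ if the Charney--Davis conjecture holds, which gives the last assertion.

In case (2), by Lemmas~\ref{Fbase} and~\ref{Fglue} it suffices to show that every finite irreducible clique $Y\subseteq\Phi$ is spherical or of type $\widetilde A_n$. The group $R_Y$ is generated by finitely many involutions whose pairwise products have finite order. So it fixes a point in every action on a tree \cite[I.6.5]{Ser}. Splitting $W$ repeatedly along missing edges, we find that $R_Y$ is conjugate into $W_X$ for some clique $X$. This clique is spherical, since $\Gamma$ is of FC type. We may therefore assume that $Y\subseteq\Phi_X$, where $X$ has type $A_n$, $B_n$ or $I_2(m)$.

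In type $I_2(m)$, any two roots of $Y$ make the angle $\pi-\pi/m$. So either $|Y|\leq2$, or $m=3$ and $Y$ has type $\widetilde A_2$.

In types $A_n$ and $B_n$, the roots are, up to scaling, of the form $\pm e_i\pm e_j$ or $\pm e_i$. Opposite roots are not adjacent in $\hG$. Neither are orthogonal roots spanning a plane of type $B_2$, since that plane contains eight roots. So $Y$ contains at most one root $\pm e_i$, and at most one root with any given support $\{i,j\}$. Two roots of $Y$ sharing an index have opposite signs there, because their inner product is non-positive. Each index is therefore used by at most two roots. It follows that the roots of $Y$ form a path, of type $A_k$ or $B_k$, or a cycle, of type $\widetilde A_k$.
\end{proof}

\end{document}
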